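\documentclass[12pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Prob}{\operatorname{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\let\phi=\varphi

\title[Steering and nonlocality of Wishart matrices]
{Steering, Bell Nonlocality and the Partial Transposes of
Wishart Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the sharp threshold at which a complex Wishart matrix
on $\bC^{d_1}\otimes\bC^{d_2}$, regarded as a quantum state,
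acquires a local hidden state model for all measurements on
the first factor. It occurs at $d_2^2/(2\log d_1)$ columns.
The threshold for Bell nonlocality is $\min(d_1,d_2)^2$, up to
logarithmic factors. It follows that, by volume, almost all
states on $\bC^d\otimes\bC^d$ satisfy every Bell inequality
when $d$ is large, although almost all are entangled. When the
dimensions are unbalanced we obtain typical states with
positive partial transpose which violate a steering inequality
by an unbounded factor.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\rho$ be a positive matrix of trace one in
$M_{d_1}(\bC)\otimes M_{d_2}(\bC)$, with blocks
$\rho(i,j)\in M_{d_2}(\bC)$. We may transpose each block, or
we may average the blocks against a unit vector
$x\in\bC^{d_1}$:
\[
\rho^\Gamma=\big(\rho(i,j)^{\mathrm T}\big)_{ij},
\qquad
\rho_x=\sum_{i,j}\overline{x_i}\,x_j\,\rho(i,j).
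\]
The first matrix is the partial transpose. If it is not
positive then $\rho$ is entangled. The second is, up to
normalization, the state left on the second factor when a
measurement of the first factor has outcome $x$. One calls
$\rho$ \emph{steerable} if these conditional states cannot all
be obtained by sorting one fixed ensemble of states, and
\emph{Bell nonlocal} if the outcomes of measurements on the
two factors cannot be reproduced with shared randomness.
Nonlocality implies steerability, which implies entanglement.

For a normalized Wishart matrix with $p$ columns and
$d_1=d_2=d$, entanglement is well understood. Aubrun
\cite{aubrun} proved that the partial transpose becomes
positive at $p\sim4d^2$. Mingo and Popa \cite{mp} studied the
regime $p\sim c\,d_1d_2$ and showed that there the matrix is
asymptotically free from its partial transposes. Aubrun,
Szarek and Ye \cite{asy} proved that entanglement persists
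until $p$ is of order $d^3$, up to logarithms. A recent
account of such thresholds is given in \cite{lm}. None of
these results says whether the entanglement can be observed
without trusting the measuring devices.

In this paper we answer that question. We show that steering
from the first factor disappears at $p\sim d_2^2/(2\log d_1)$.
We also show that Bell nonlocality disappears when $p$ is
$\min(d_1,d_2)^2$ divided by a power of the logarithm. In the
regime of \cite{mp} the state is therefore Bell local for
every $c>0$, whatever the sign of its partial transpose. The
case $p=d_1d_2$ is Lebesgue measure on the set of states
\cite{zs}. So the volume problem raised for separable states in
\cite{zhsl} has the opposite answer for local states.

The difficulty is that a model must reproduce every measurement
exactly. Werner \cite{werner} constructed the first such models
for entangled states, and Barrett \cite{barrett} extended them
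to non-projective measurements. For Werner and isotropic states
the steering thresholds under projective measurements were
found by Wiseman, Jones and Doherty \cite{wjd}; see also
\cite{almeida}. These calculations rest on the symmetry of the
states, and the general reduction to projective measurements in
\cite{ko} loses a constant factor. Bell violations by random
pure states were studied in \cite{az}. We know of no earlier
determination of either threshold for random mixed states.

Peres \cite{peres} conjectured that states with positive
partial transpose are Bell local, and Pusey \cite{pusey} that
they are not steerable. Both conjectures were refuted by
special examples on $\bC^3\otimes\bC^3$ \cite{mghg,vb}. For
Wishart matrices the two have different fates. The first holds
for typical states. The second fails for typical states, and by
an unbounded factor, once the dimensions are sufficiently
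unbalanced. These states are steerable in one direction only, a
phenomenon exhibited for two qubits in \cite{bvqb}.

Our main tool is a deterministic criterion for a hidden state
model. As in \cite{werner}, the hidden state is a random
vector. An outcome is selected with probability nearly
proportional to a Gaussian likelihood ratio. That these ratios
add up to about one is a second moment estimate, of the kind
used for soft covering \cite{wyner,cuff}, and the constant $2$
is that of the random energy model \cite{derrida}. We prove the
estimate conditionally on each outcome, which lets us remove
the remaining error exactly. For the converses we use the
fluctuation of the matrix as its own witness. The bound on
deterministic strategies is in the spirit of \cite{jp,brsw}.

The results are stated in Section \ref{sec:notation}, and the
criterion is Theorem \ref{thm:criterion} of Section
\ref{sec:criterion}. Section \ref{sec:blocks} contains the
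random matrix estimates and Section \ref{sec:bases} the
measurements used in the converses. The two thresholds are
established in Sections \ref{sec:steering} and \ref{sec:bell}.
In Section \ref{sec:proportional} we return to the partial
transpose.

\section{Notation and statement of results}\label{sec:notation}

Put $N=d_1d_2$. Let $G$ be an $N\times p$ matrix of independent
complex Gaussian variables with mean $0$ and variance $1$, and
set
\[
W=\frac1pGG^*,\qquad \Delta=W-I,\qquad \rho=\frac{W}{\Tr W}.
\]
We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the
operator, Hilbert--Schmidt and trace norms, none of them
normalized. Logarithms are natural, and $C$ denotes an absolute
constant which may change from line to line. For
$A\in M_{d_1}(\bC)\otimes M_{d_2}(\bC)$ we define linear maps
$A_1$ and $A_2$ by
\[
\Tr\big(A_1[X]\,Y\big)=\Tr\big(A(X\otimes Y)\big)
=\Tr\big(X\,A_2[Y]\big).
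\]
Thus $\rho_1[xx^*]$ is the matrix $\rho_x$ of the introduction.
A \emph{measurement} is a finite family $(M_a)$ of positive
matrices with sum $I$. A \emph{response} on a measure space is
a finite family $(q_a)$ of non-negative measurable functions
with sum $1$.

\begin{definition}
A positive matrix $A\in M_{d_1}(\bC)\otimes M_{d_2}(\bC)$ has a
\emph{hidden state model} if there are a finite measure $\mu$
and an integrable function $\tau$, with values in the positive
$d_2\times d_2$ matrices, such that every measurement $(M_a)$
on $\bC^{d_1}$ has a response $(q_a)$ with
\[
A_1[M_a]=\int q_a\,\tau\,d\mu .
\]
Otherwise $A$ is \emph{steerable from the first factor}.

A state $\rho$ is \emph{local} if on some probability space one
can assign a response to each measurement on either factor so
that $\Tr(\rho(M_a\otimes M'_b))=\int q_aq'_b\,d\mu$.
\end{definition}

A state with a hidden state model is local: use the measure
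$\Tr\tau\,d\mu$ and put $q'_b=\Tr(M'_b\tau)/\Tr\tau$.

A \emph{steering test} consists of finitely many measurements
$(M_{ta})_a$ on $\bC^{d_1}$ and Hermitian matrices
$Z_{ta}\in M_{d_2}(\bC)$. Its value and its bound are
\[
\cS=\sum_{t,a}\Tr\big(Z_{ta}\,\rho_1[M_{ta}]\big),
\qquad
b=\sup\Big|\sum_t\langle y,Z_{t,a(t)}y\rangle\Big|,
\]
where the supremum is over unit vectors $y$ and choices of
outcomes $a(t)$. If $\rho$ has a hidden state model then
$|\cS|\le b$ by convexity. We call $\cS/b$ the \emph{violation}.

Let $m=\min(d_1,d_2)$ and $D=\max(d_1,d_2)$. Except in Sections
\ref{sec:criterion} and \ref{sec:bases}, we consider a sequence
of triples $(d_1,d_2,p)$ with
\begin{equation}\label{eq:regime}
m\to\infty,\qquad D\le m^{2-\delta},
\end{equation}
where $\delta\in(0,1)$ is fixed and $p\ge1$ is arbitrary. A
statement holds \emph{typically} if its probability tends to
$1$. We fix $\epsilon\in(0,1)$.

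\begin{theorem}\label{thm:steering}
\emph{(i)} If $p\ge(1+\epsilon)\dfrac{d_2^2}{2\log d_1}$, then
typically $\rho$ has a hidden state model.

\emph{(ii)} If $p\le(1-\epsilon)\dfrac{d_2^2}{2\log d_1}$, then
typically $\rho$ is steerable from the first factor. Finitely
many projective measurements suffice to show this.
\end{theorem}

\begin{theorem}\label{thm:bell}
There is an absolute constant $c_0>0$ with the following
property.

\emph{(i)} If $p\ge(1+\epsilon)\dfrac{m^2}{2\log D}$, then
typically $\rho$ is local.

\emph{(ii)} If $p\le c_0\dfrac{m^2}{(\log m)^3}$, then
typically $\rho$ violates a Bell inequality with finitely many
projective measurements.
\end{theorem}

Theorem \ref{thm:steering} is sharp. The two bounds in Theorem
\ref{thm:bell} differ by a factor of order $(\log m)^2$, and we
have not been able to close this gap.

\begin{theorem}\label{thm:proportional}
Suppose that $p/(d_1d_2)\to c$, with $0<c<\infty$.

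\emph{(i)} Typically $\rho$ is local. In particular the
proportion, for Lebesgue measure, of states on
$\bC^{d_1}\otimes\bC^{d_2}$ which are local tends to $1$.

\emph{(ii)} If $d_1=d_2$ and $c<4$, then typically
$\rho^\Gamma$ is not positive, yet $\rho$ is steerable from
neither factor.

\emph{(iii)} If $c>60$ and $d_2/(d_1\log d_1)\to\infty$, then
typically $\rho^\Gamma$ is positive, $\rho$ is not steerable
from the second factor, and there is a steering test on the
first factor with violation at least
\[
(1-o(1))\sqrt{\frac{d_2}{2c\,d_1\log d_1}}\longrightarrow\infty .
\]
\end{theorem}

\section{A general criterion for hidden state models}
\label{sec:criterion}

Let $z$ be a standard complex Gaussian vector, so that
$\E zz^*=I$. For Hermitian $Z$ put
$Q_Z=\langle z,Zz\rangle-\Tr Z$. If $|t|\,\|Z\|<1$, then
diagonalizing $Z$ gives
\begin{equation}\label{eq:laplace}
\log\E e^{tQ_Z}=\sum_{k\ge2}\frac{t^k\Tr Z^k}{k}
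\le\frac{t^2\|Z\|_2^2}{2(1-|t|\,\|Z\|)} .
\end{equation}
In particular $\E Q_Z^2=\|Z\|_2^2$ and
$\E Q_Z^4=3\|Z\|_2^4+6\Tr Z^4\le9\|Z\|_2^4$.

The first lemma will be used to correct small errors.

\begin{lemma}\label{lem:moments}
Given a real number $s$ and a Hermitian matrix $R$, there is a
real function $h$ of $z$ with
\[
\E h=s,\qquad \E\big(h\,(zz^*-I)\big)=R,\qquad
\sup|h|\le|s|+6\|R\|_2 .
\]
\end{lemma}

\begin{proof}
By H\"older's inequality,
$\E|Q_Z|\ge(\E Q_Z^2)^{3/2}(\E Q_Z^4)^{-1/2}\ge\|Z\|_2/3$. For
real $t$ we have $|t|\le\E|t+Q_Z|$, and hence
$\|Z\|_2\le3\E|Q_Z|\le6\E|t+Q_Z|$. Therefore
$t+Q_Z\mapsto ts+\Tr(ZR)$ is a well defined functional of norm
at most $|s|+6\|R\|_2$ on a subspace of real $L^1$. By the
Hahn--Banach theorem it is represented by a function
$h\in L^\infty$ with the same bound.
\end{proof}

For Hermitian $H$ with $\|H\|<1$, let $\phi_H$ be the density,
with respect to the law of $z$, of the centred complex Gaussian
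law with covariance $I+H$. If $T=I-(I+H)^{-1}$, then
\[
\phi_H(z)=\det(I-T)\,e^{\langle z,Tz\rangle},\qquad
\E\phi_H=1,\qquad \E\big(\phi_H\,(zz^*-I)\big)=H .
\]

\begin{lemma}\label{lem:densities}
Suppose that $\|H_i\|\le\theta\le1/20$, $\|H_i\|_2^2\le v$ and
$0\le t_i\le2$ for $i=1,2,3$. Then
\[
\log\E\prod_i\phi_{H_i}^{t_i}
=\sum_{i<j}t_it_j\Tr(H_iH_j)
+\frac12\sum_it_i(t_i-1)\|H_i\|_2^2+O(\theta v),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $T_i=I-(I+H_i)^{-1}$ and $T=\sum_it_iT_i$. Then
$\|T\|\le1/2$, and the left side equals
$\sum_it_i\log\det(I-T_i)-\log\det(I-T)$. For Hermitian $V$
with $\|V\|\le1/2$ we have
\[
\big|\log\det(I-V)+\Tr V+\tfrac12\|V\|_2^2\big|
\le\|V\|\,\|V\|_2^2 .
\]
The linear terms cancel, leaving
$\frac12\|T\|_2^2-\frac12\sum_it_i\|T_i\|_2^2+O(\theta v)$.
Since $\|T_i-H_i\|_2\le2\theta\sqrt v$, we may replace each
$T_i$ by $H_i$ at the cost of another $O(\theta v)$.
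\end{proof}

\begin{theorem}\label{thm:criterion}
For $\epsilon,\alpha\in(0,1)$ there is $d_0$ such that the
following holds for all $d\ge d_0$ and all $d_2$. Let
$A\in M_d(\bC)\otimes M_{d_2}(\bC)$ be positive and put
$H_x=A_1[xx^*]-I$. Suppose that for all unit vectors
$x,x'\in\bC^d$
\begin{enumerate}
\item[(a)] $\|H_x\|\le d^{-\alpha}$,
\item[(b)] $\|H_x\|_2^2\le(2-\epsilon)\log d$,
\item[(c)] $|\Tr(H_xH_{x'})|
\le2|\langle x,x'\rangle|^2\log d+d^{-\alpha}$.
\end{enumerate}
Then $A$ has a hidden state model.
\end{theorem}

\begin{proof}
Let $\beta=\epsilon/4$. Choose $\eta\in(0,1)$, depending only
on $\epsilon$, so that $\lambda=(1+3\eta)/(1-\eta)$ satisfies
$\lambda\le2$ and $\lambda^2(2-\epsilon)\le2(1-\beta)$. In this
proof $\gamma>0$ and the implied constants depend only on
$\epsilon$ and $\alpha$, and $\gamma$ may decrease from line to
line.

Every measurement is obtained by merging the outcomes of one
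with effects of rank one, and responses can be merged in the
same way. So we may consider only
\[
M_a=d\,w_a\,x_ax_a^*,\qquad \|x_a\|=1,\quad w_a>0,\quad
\sum_aw_ax_ax_a^*=\frac Id .
\]
Then $\sum_aw_a=1$. Write $H_a=H_{x_a}$, so that
$A_1[M_a]=d\,w_a(I+H_a)$. The matrix
\[
\bar H=\sum_aw_aH_a=\frac1dA_1[I]-I
\]
does not depend on the measurement, and
$\|\bar H\|\le d^{-\alpha}\le\eta$ for large $d$. With
$z\in\bC^{d_2}$ and $L=d^{1-\beta/2}$, define
\[
\phi_a=\phi_{\lambda H_a},\qquad
\psi_a=\phi_a\one_{\{\phi_a\le L\}},\qquad
S=\sum_aw_a\psi_a .
\]
Let $\E_a$ and $\Prob_a$ denote expectation and probability
with density $\phi_a$.

\medskip\noindent
\emph{Step 1: near and far outcomes.}
Write $a\sim b$ if $|\langle x_a,x_b\rangle|^2>d^{-\beta/4}$.
Since $\sum_bw_b|\langle x_a,x_b\rangle|^2=1/d$, the outcomes
$b\sim a$ have total weight at most $d^{-1+\beta/4}$. Hence,
for every $a$ and $z$,
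\begin{equation}\label{eq:near}
\sum_{b\sim a}w_b\psi_b(z)\le d^{-\beta/4}.
\end{equation}
If $a\not\sim b$, then $\Tr(H_aH_b)=O(d^{-\gamma})$ by (c). By
(a) and (b), the error term of Lemma \ref{lem:densities} is
$O(d^{-\alpha}\log d)$. So for outcomes $a,b,b'$, no two of
which are related by $\sim$,
\begin{equation}\label{eq:far}
\E\phi_a\phi_b=1+O(d^{-\gamma}),\qquad
\E\phi_a\phi_b\phi_{b'}=1+O(d^{-\gamma}).
\end{equation}

\medskip\noindent
\emph{Step 2: the truncation.}
Let $t=\beta/4$. We have
$\|\lambda H_a\|_2^2\le2(1-\beta)\log d$ and
$(1+t)(1-\beta)-(1-\beta/2)\le-\beta/4$. Lemma
\ref{lem:densities} therefore gives, for large $d$,
\begin{equation}\label{eq:trunc}
\Prob_a(\phi_a>L)\le L^{-t}\E\phi_a^{1+t}\le2d^{-\beta^2/16}.
\end{equation}
In the same way, if $b\not\sim a$ then
\[
\E_a(\phi_b-\psi_b)\le L^{-t}\E\phi_a\phi_b^{1+t}
\le2d^{-\beta^2/16}.
\]
Together with \eqref{eq:far}, this shows that
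$\E_a\psi_b=1+O(d^{-\gamma})$ whenever $b\not\sim a$.

\medskip\noindent
\emph{Step 3: concentration given an outcome.}
Fix $a$ and put $S_a=\sum_{b\not\sim a}w_b\psi_b$. By Steps 1
and 2, $\E_aS_a=1+O(d^{-\gamma})$. Expand $S_a^2$ as a sum over
pairs $(b,b')$. The pairs with $b\not\sim b'$ contribute at
most $1+O(d^{-\gamma})$ to $\E_aS_a^2$, by \eqref{eq:far} and
$\psi_b\le\phi_b$. The other pairs contribute at most
$d^{-\beta/4}\E_aS_a$, by \eqref{eq:near}. Thus
$\E_a(S_a-1)^2=O(d^{-\gamma})$. As $S\le S_a+d^{-\beta/4}$,
Chebyshev's inequality and \eqref{eq:trunc} show that the event
\[
B_a=\{\phi_a>L\}\cup\{S>1+\eta\}
\]
has probability $s_a=\Prob_a(B_a)=O(d^{-\gamma})$. This
estimate is uniform in $a$ and in the measurement.

\medskip\noindent
\emph{Step 4: exact correction.}
Let $R_a=\E_a(\one_{B_a}(zz^*-I))$. If $Z$ is Hermitian and
$\|Z\|_2=1$, then under $\Prob_a$ the variable $Q_Z$ has mean
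$\lambda\Tr(ZH_a)$ and variance
$\Tr\big((Z(I+\lambda H_a))^2\big)\le4$. By the
Cauchy--Schwarz inequality,
\[
\|R_a\|_2\le\sqrt{s_a(2\log d+4)}=O(d^{-\gamma}).
\]
For large $d$, Lemma \ref{lem:moments} now provides functions
$h_a$ with $|h_a|\le\eta$, $\E h_a=s_a$ and
$\E(h_a(zz^*-I))=R_a$. Put
\[
f_a=\frac{\phi_a(1-\one_{B_a})+h_a+\eta}{1+3\eta}.
\]
Then $f_a\ge0$. Since
$\sum_aw_a\phi_a(1-\one_{B_a})=S\,\one_{\{S\le1+\eta\}}$, we
also have $\sum_aw_af_a\le1$. By the choice of $h_a$,
\[
\E(f_azz^*)=\frac{(1+\eta)I+\lambda H_a}{1+3\eta}
=\frac{1+\eta}{1+3\eta}\,I+\frac{H_a}{1-\eta}.
\]
It follows that the functions
$q_a=w_a\big(f_a+1-\sum_bw_bf_b\big)$ form a response, and that
\[
(1-\eta)\E(q_azz^*)+w_a(\eta I+\bar H)=w_a(I+H_a)
=\frac1dA_1[M_a].
\]
This is a hidden state model. The measure is the law of $z$
together with one extra point of mass $1$. We take
$\tau(z)=d(1-\eta)zz^*$, and at the extra point we take
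$\tau=d(\eta I+\bar H)\ge0$ and $q_a=w_a$. Neither the measure
nor $\tau$ depends on the measurement.
\end{proof}

\section{Asymptotics of the conditional matrices}
\label{sec:blocks}

We now return to the Wishart matrix and assume
\eqref{eq:regime}. Put
\[
r=\lceil D(\log D)^2\rceil,\qquad
\omega=\sqrt{\frac rp}+\frac rp .
\]
Let $\Delta^\circ$ be the orthogonal projection of $\Delta$
onto the span of the matrices $X\otimes Y$ with
$\Tr X=\Tr Y=0$.

We use three standard facts. First, \eqref{eq:laplace} gives
Bernstein's inequality \cite[\S2.4]{blm}: for Hermitian $Z$
with $\|Z\|_2\le1$ and $u>0$,
\begin{equation}\label{eq:bernstein}
\Prob\Big(|\Tr(\Delta Z)|>\sqrt{2u/p}+u/p\Big)\le2e^{-u}.
\end{equation}
Second, for $q\ge2$ a $k\times l$ standard Gaussian matrix $g$
satisfies
\begin{equation}\label{eq:opnorm}
(\E\|g\|^q)^{1/q}\le C(\sqrt k+\sqrt l+\sqrt q\,);
\end{equation}
see \cite[\S4.4]{vershynin}. Third, a locally Lipschitz
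function $F$ of standard Gaussian variables satisfies the
Maurey--Pisier inequality \cite{pisier86}
\begin{equation}\label{eq:pisier}
(\E|F-\E F|^q)^{1/q}\le C\sqrt q\,(\E|\nabla F|^q)^{1/q},
\qquad q\ge2 .
\end{equation}

\begin{proposition}\label{prop:estimates}
Typically all of the following hold.
\begin{enumerate}
\item[(i)] $\Tr W=(1+o(1))N$, and both $\|\Delta\|_2$ and
$\|\Delta^\circ\|_2$ equal $(1+o(1))N/\sqrt p$.
\item[(ii)] $\|\Delta_1[xx^*]\|\le C\omega$ and
$\|\Delta_2[yy^*]\|\le C\omega$ for all unit vectors $x,y$.
\item[(iii)] For all Hermitian $X,Y$ of rank at most $2$ with
$\|X\|_2=\|Y\|_2=1$,
\[
\Big|\|\Delta_1[X]\|_2-\frac{d_2}{\sqrt p}\Big|\le C\omega,
\qquad
\Big|\|\Delta_2[Y]\|_2-\frac{d_1}{\sqrt p}\Big|\le C\omega .
\]
\item[(iv)] $|\Tr(\Delta(X\otimes Y))|
\le CD\,\|X\|_2\|Y\|_2/\sqrt p$ for all $X,Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For Hermitian $Z$, the variable $\Tr(\Delta Z)$ has mean
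$0$ and variance $\|Z\|_2^2/p$. Taking $Z=I$ proves the first
claim. Summing over an orthonormal basis gives
\[
\E\|\Delta\|_2^2=\frac{N^2}p,\qquad
\E\|\Delta^\circ\|_2^2=\frac{(d_1^2-1)(d_2^2-1)}p .
\]
As functions of $G$, both norms have gradient at most
$2\|G\|/p$. By \eqref{eq:opnorm} and \eqref{eq:pisier} their
variances are at most $C(N+p)/p^2=o(N^2/p)$, and Chebyshev's
inequality applies.

(ii) Both suprema equal
$\sup_{x,y}|\Tr(\Delta(xx^*\otimes yy^*))|$. Take $D^{-2}$-nets
of the two unit spheres. There are
$\exp(O(D\log D))=e^{o(r)}$ pairs of net points, so by
\eqref{eq:bernstein} with $u=r$ the quantity is typically at
most $2\omega$ at all of them. Passing to an arbitrary pair
costs at most $4D^{-2}\|\Delta\|_2$, which is $O(p^{-1/2})$ by
(i), and so is $O(\omega)$.

(iii) By symmetry we consider only $\Delta_1$. Fix
$X=\alpha xx^*+\alpha'x'x'^*$, with $x,x'$ orthonormal and
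$\alpha^2+\alpha'^2=1$. The matrices $g=(x^*\otimes I)G$ and
$g'=(x'^*\otimes I)G$ are independent $d_2\times p$ standard
Gaussian matrices, and
\[
\Delta_1[X]=\alpha\big(p^{-1}gg^*-I\big)
+\alpha'\big(p^{-1}g'g'^*-I\big).
\]
Let $F=\|\Delta_1[X]\|_2$. Then $\E F^2=d_2^2/p$ and
$|\nabla F|\le2\max(\|g\|,\|g'\|)/p$. By \eqref{eq:opnorm} and
\eqref{eq:pisier} with $q=r$,
\[
(\E|F-\E F|^r)^{1/r}
\le C\sqrt r\,\frac{\sqrt p+\sqrt{d_2}+\sqrt r}{p}\le C\omega .
\]
This also bounds the standard deviation of $F$, so
$|\E F-d_2/\sqrt p\,|\le C\omega$. By Markov's inequality,
$|F-d_2/\sqrt p\,|\le C\omega$ outside an event of probability
$e^{-r}$. The set of admissible $X$ has a $D^{-2}$-net for
$\|\cdot\|_2$ of size $\exp(O(D\log D))$, obtained by
discretizing $x,x',\alpha,\alpha'$. Since
$\|\Delta_1[X-X']\|_2\le\|\Delta\|_2\|X-X'\|_2$, we conclude as
in (ii).

(iv) Here we follow an argument of Pisier \cite{pisier14}.
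Regard the columns of $G$ as $d_1\times d_2$ matrices
$g_1,\dots,g_p$. The best constant in (iv) is the operator norm
of
\[
R=\frac1p\sum_{i=1}^p
\big(g_i\otimes\overline{g_i}-\E g_i\otimes\overline{g_i}\big).
\]
Let $R'$ be formed from an independent copy $(g_i')$, and let
$V=\sum_ig_i\otimes\overline{g_i'}$. The substitution
$(g_i,g_i')\mapsto(g_i+g_i',\,g_i-g_i')/\sqrt2$ preserves the
joint law. It turns $p(R-R')$ into the sum of two matrices,
each distributed as $V$. By Jensen's inequality,
$\E\|R\|^{2k}\le(2/p)^{2k}\E\Tr(VV^*)^k$.

Wick's formula gives, for $i,j:\{1,\dots,k\}\to\{1,\dots,p\}$,
\[
\E\Tr(g_{i_1}g_{j_1}^*\cdots g_{i_k}g_{j_k}^*)
=\sum_{\sigma\in S_k:\ j=i\circ\sigma}t_\sigma ,
\]
where the numbers $t_\sigma>0$ do not depend on $i$ or $j$. In
particular $\sum_\sigma t_\sigma=\E\Tr(g_1g_1^*)^k$. Now
$\E\Tr(VV^*)^k$ is the sum over $i$ and $j$ of the square of
the displayed quantity. For given $\sigma$ and $\sigma'$, at
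most $p^k$ pairs $(i,j)$ satisfy
$j=i\circ\sigma=i\circ\sigma'$. Hence
\[
\E\Tr(VV^*)^k\le p^k\big(\E\Tr(g_1g_1^*)^k\big)^2 .
\]
Taking $k=D$ and using \eqref{eq:opnorm}, we get
$(\E\|R\|^{2D})^{1/(2D)}\le CD/\sqrt p$. Markov's inequality
finishes the proof.
\end{proof}

\section{A family of bases}\label{sec:bases}

For a unit vector $x\in\bC^d$ let $\hat x=xx^*-I/d$, and for
$U\in M_d(\bC)$ let $U^\circ=U-(\Tr U)I/d$. The matrices
$\hat x_i$ sum to zero when $(x_i)$ is an orthonormal basis.

\begin{lemma}\label{lem:bases}
For every $d\ge2$ there is a finite family of orthonormal bases
$(x_{ti})_{i=1}^d$ of $\bC^d$, $1\le t\le n$, such that for all
Hermitian $U$
\begin{align}
\frac1n\sum_t\max_i\Tr(\hat x_{ti}U)
&\le\frac{1+1/d}{d}
\Big(\sqrt{2\log d}\,\|U\|_2+2\|U\|\log d\Big),
\label{eq:max}\\
\frac1n\sum_{t,i}\big(\Tr(\hat x_{ti}U)\big)^2
&\ge\frac{1-1/d}{d+1}\,\|U^\circ\|_2^2 .
\label{eq:frame}
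\end{align}
\end{lemma}

\begin{proof}
The left sides depend only on $U^\circ$, and we have
$\|U^\circ\|_2\le\|U\|_2$ and $\|U^\circ\|\le2\|U\|$. So
suppose that $\Tr U=0$, and let $(x_i)$ be a Haar distributed
basis. Each $x_i$ has the law of $z/\|z\|$, which is
independent of $\|z\|$, and $\E\|z\|^2=d$. By Jensen's
inequality,
$\E e^{\theta d\langle x_i,Ux_i\rangle}\le\E e^{\theta Q_U}$.
Using \eqref{eq:laplace} we obtain, for $0<\theta<1/\|U\|$,
\[
d\,\E\max_i\langle x_i,Ux_i\rangle
\le\frac1\theta\log\sum_i\E e^{\theta d\langle x_i,Ux_i\rangle}
\le\frac{\log d}\theta
+\frac{\theta\|U\|_2^2}{2(1-\theta\|U\|)} .
\]
The minimum of the right side is
$\sqrt{2\log d}\,\|U\|_2+\|U\|\log d$. Also
\[
\E\sum_i\langle x_i,Ux_i\rangle^2=\frac{\|U\|_2^2}{d+1}.
\]
Now take $n$ independent Haar bases. The left sides of
\eqref{eq:max} and \eqref{eq:frame} converge almost surely to
their expectations as $n\to\infty$. They are Lipschitz on the
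sphere $\{U:\Tr U=0,\ \|U\|_2=1\}$, uniformly in $n$, so the
convergence is uniform there. The factors $1\pm1/d$ leave room
for the error, and both inequalities extend by homogeneity.
\end{proof}

We fix such families $(x_{ti})$, $t\le n$, in $\bC^{d_1}$ and
$(y_{t'j})$, $t'\le n'$, in $\bC^{d_2}$. They do not depend on
$W$.

\section{The steering threshold}\label{sec:steering}

\begin{proof}[Proof of Theorem \ref{thm:steering}\,(i)]
Let $\kappa=d_2/\sqrt p$. The hypothesis gives
\[
\kappa^2\le\frac{2\log d_1}{1+\epsilon}\le(2-\epsilon)\log d_1,
\qquad
\frac rp\le\frac{2r\log D}{m^2}.
\]
By \eqref{eq:regime}, for large $m$ we have
$\omega\le m^{-\delta/3}\le d_1^{-\delta/6}$.

We apply Theorem \ref{thm:criterion} to $A=W$, for which
$H_x=\Delta_1[xx^*]$. Assume the conclusions of Proposition
\ref{prop:estimates}. Part (ii) gives $\|H_x\|\le C\omega$. The
matrices $X_\pm=xx^*\pm x'x'^*$ have rank at most $2$, and
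$\|X_\pm\|_2^2=2\pm2|\langle x,x'\rangle|^2$. So part (iii)
gives
\[
\Tr(H_xH_{x'})
=\frac{\|\Delta_1[X_+]\|_2^2-\|\Delta_1[X_-]\|_2^2}{4}
=\kappa^2|\langle x,x'\rangle|^2+O(\kappa\omega+\omega^2),
\]
uniformly in $x$ and $x'$. For large $m$, conditions (a), (b)
and (c) therefore hold with $\alpha=\delta/7$ and with
$\epsilon/2$ in place of $\epsilon$. Thus $W$, and with it
$\rho$, has a hidden state model.
\end{proof}

For the converse we use the steering test with
$M_{ti}=x_{ti}x_{ti}^*$ and
$Z_{ti}=n^{-1}\Delta_1[\hat x_{ti}]$.

\begin{proposition}\label{prop:test}
Typically the value and the bound of this test satisfy
\[
\cS\ge(1-o(1))\frac{d_2}p,\qquad
b\le(1+o(1))\sqrt{\frac{2\log d_1}p}
+\frac{C\omega\log D}{d_1}.
\]
\end{proposition}

\begin{proof}
We have $W_1[xx^*]=\Delta_1[\hat x]+W_1[I]/d_1$. The last term
does not contribute to $\cS$, because $\sum_iZ_{ti}=0$. Let
$(Y_k)$ be an orthonormal basis of the traceless Hermitian
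matrices in $M_{d_2}(\bC)$. By \eqref{eq:frame},
\begin{align*}
\Tr W\cdot\cS
&=\frac1n\sum_{t,i}\|\Delta_1[\hat x_{ti}]\|_2^2
\ge\sum_k\frac1n\sum_{t,i}
\big(\Tr(\hat x_{ti}\Delta_2[Y_k])\big)^2\\
&\ge\frac{1-1/d_1}{d_1+1}\,\|\Delta^\circ\|_2^2 .
\end{align*}
Proposition \ref{prop:estimates}(i) now gives the first
inequality.

For a unit vector $y$ we have
$\langle y,Z_{ti}y\rangle=n^{-1}\Tr(\hat x_{ti}\Delta_2[yy^*])$.
Apply \eqref{eq:max} to $U=\pm\Delta_2[yy^*]$. By Proposition
\ref{prop:estimates}(ii) and (iii), $\|U\|\le C\omega$ and
$\|U\|_2\le d_1/\sqrt p+C\omega$. This gives the second
inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:steering}\,(ii)]
By \eqref{eq:regime}, $\sqrt r\log D=o(m)$ and $r\log D=o(N)$.
Hence
\begin{equation}\label{eq:error}
\frac{\omega\log D}{d_1}
=\frac{\sqrt r\log D}{d_1}\cdot\frac1{\sqrt p}
+\frac{r\log D}{N}\cdot\frac{d_2}p
=o\Big(\frac1{\sqrt p}\Big)+o\Big(\frac{d_2}p\Big).
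\end{equation}
The hypothesis on $p$ says that
$\sqrt{2\log d_1/p}\le\sqrt{1-\epsilon}\;d_2/p$. So typically
$b\le(\sqrt{1-\epsilon}+o(1))\,d_2/p<\cS$.
\end{proof}

\section{Bell nonlocality}\label{sec:bell}

\begin{proof}[Proof of Theorem \ref{thm:bell}]
(i) The law of $\rho$ and the notion of locality are unchanged
when the two factors are exchanged. So we may suppose that
$d_1=D$ and $d_2=m$. Theorem \ref{thm:steering}(i) then gives a
hidden state model, and hence locality.

(ii) Let the two factors be measured in the bases $t$ and $t'$,
and let $P(i,j\mid t,t')$ be the probability of the outcomes
$i$ and $j$. Consider the Bell expression
\[
\cB=\frac1{nn'}\sum_{t,t',i,j}\beta_{ti,t'j}\,P(i,j\mid t,t'),
\qquad
\beta_{ti,t'j}=\Tr\big(\Delta(\hat x_{ti}\otimes\hat y_{t'j})\big).
\]
Assume the conclusions of Proposition \ref{prop:estimates}.

We first evaluate $\cB$ on $\rho$. The number
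$\Tr W\cdot P(i,j\mid t,t')$ differs from $\beta_{ti,t'j}$ by
the sum of a term independent of $i$ and a term independent of
$j$. These do not contribute, since the coefficients sum to
zero over $i$ and over $j$. Applying \eqref{eq:frame} in each
factor, we get
\begin{equation}\label{eq:quantum}
\cB=\frac1{nn'\Tr W}\sum_{t,t',i,j}\beta_{ti,t'j}^2
\ge(1-o(1))\frac{\|\Delta^\circ\|_2^2}{N\Tr W}
=\frac{1-o(1)}p .
\end{equation}

For a local state the probabilities are an average of
deterministic strategies $i=i(t)$, $j=j(t')$. Such a strategy
gives $\cB=\Tr(\Delta(u\otimes v))$, where
\[
u=\frac1n\sum_t\hat x_{t,i(t)},\qquad
v=\frac1{n'}\sum_{t'}\hat y_{t',j(t')}.
\]
Put $\ell=\log D$. By \eqref{eq:max}, for every Hermitian $U$,
\[
\Tr(uU)\le\frac C{d_1}\big(\sqrt\ell\,\|U\|_2+\ell\,\|U\|\big).
\]
The right side is the support function of the sum of a
Hilbert--Schmidt ball and a trace norm ball. Hence $u=u'+u''$
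with $u',u''$ Hermitian, $\|u'\|_2\le C\sqrt\ell/d_1$ and
$\|u''\|_1\le C\ell/d_1$. Decompose $v=v'+v''$ in the same way.

We bound the contributions of $u'\otimes v'$, $u'\otimes v''$
and $u''\otimes v'$ by Proposition \ref{prop:estimates}(iv),
using $\|\cdot\|_2\le\|\cdot\|_1$. For $u''\otimes v''$ we
diagonalize both matrices and use Proposition
\ref{prop:estimates}(ii). Since $D/N=1/m$, the result is
\[
|\Tr(\Delta(u\otimes v))|
\le\frac{C\ell^{3/2}}{m\sqrt p}+\frac{C\ell^2\omega}N .
\]
Now $\ell^2\sqrt r=o(D)$, $\ell^2r=o(N)$ and $\ell\le2\log m$.
Therefore every local state satisfies
\[
\cB\le\frac1p\Big(\frac{C\sqrt p\,(\log m)^{3/2}}m+o(1)\Big)
\le\frac{C\sqrt{c_0}+o(1)}p .
\]
If $c_0$ is small enough, this inequality is violated by
\eqref{eq:quantum}.
\end{proof}

\section{The case of proportional dimensions}
\label{sec:proportional}

We need positivity of the partial transpose when $d_1\ne d_2$.
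The constant is unimportant here, and a net argument suffices.

\begin{lemma}\label{lem:ppt}
If $p\ge60N$, then typically $\rho^\Gamma$ is positive.
\end{lemma}

\begin{proof}
For a unit vector $\xi\in\bC^N$ we have
$\langle\xi,\Delta^\Gamma\xi\rangle=\Tr(\Delta(\xi\xi^*)^\Gamma)$
and $\|(\xi\xi^*)^\Gamma\|_2=1$. Apply \eqref{eq:bernstein}
with $u=5N$ to each point of a $1/4$-net of the unit sphere
having at most $9^{2N}$ points. As $2\log9<5$, typically
\[
\|\Delta^\Gamma\|\le2\big(\sqrt{10N/p}+5N/p\big)<1 .
\]
Hence $W^\Gamma=I+\Delta^\Gamma$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proportional}]
(i) We have $p\ge(c-o(1))m^2$, so Theorem \ref{thm:bell}(i)
applies. When $p=d_1d_2$, the law of $\rho$ is normalized
Lebesgue measure on the set of states \cite{zs}.

(ii) Theorem \ref{thm:steering}(i) applies to both factors.
Aubrun \cite{aubrun} proved that if $d_1=d_2=d$ and
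$p/d^2\to c<4$, then $\rho^\Gamma$ has a negative eigenvalue
with probability tending to $1$.

(iii) The partial transpose is positive by Lemma \ref{lem:ppt}.
Since $p\ge d_1^2$ eventually, Theorem \ref{thm:steering}(i),
with the factors exchanged, shows that $\rho$ is not steerable
from the second factor. We also have $p\ge r$ eventually, so
$\omega\le2\sqrt{r/p}$, and the left side of \eqref{eq:error}
is $o(p^{-1/2})$. By Proposition \ref{prop:test},
\[
\frac{\cS}b\ge(1-o(1))\frac{d_2}{\sqrt{2p\log d_1}}
=(1-o(1))\sqrt{\frac{d_2}{2c\,d_1\log d_1}} .\qedhere
\]
\end{proof}

\begin{remark}
Taking $d_2=\lfloor d_1^{2-\delta}\rfloor$ in part (iii) gives
states with positive partial transpose whose violation is at
least of order $d_1^{(1-\delta)/2}/\sqrt{\log d_1}$. For any
$c>0$, Theorem \ref{thm:steering} places the onset of steering
from the first factor at $d_2\sim2c\,d_1\log d_1$. Thus
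steering in this regime depends on the shape of the block
decomposition, which the limit laws in \cite{mp} do not see.
\end{remark}

\begin{thebibliography}{99}

\bibitem{almeida}
M. L. Almeida, S. Pironio, J. Barrett, G. T\'oth and A. Ac\'in,
Noise robustness of the nonlocality of entangled quantum
states, \emph{Phys. Rev. Lett.} \textbf{99} (2007), 040403.

\bibitem{az}
M. R. Atkin and S. Zohren, Violations of Bell inequalities from
random pure states, \emph{Phys. Rev. A} \textbf{92} (2015),
012331.

\bibitem{aubrun}
G. Aubrun, Partial transposition of random states and
non-centered semicircular distributions, \emph{Random Matrices
Theory Appl.} \textbf{1} (2012), 1250001.

\bibitem{asy}
G. Aubrun, S. J. Szarek and D. Ye, Entanglement thresholds for
random induced states, \emph{Comm. Pure Appl. Math.}
\textbf{67} (2014), 129--171.

\bibitem{barrett}
J. Barrett, Nonsequential positive-operator-valued measurements
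on entangled mixed states do not always violate a Bell
inequality, \emph{Phys. Rev. A} \textbf{65} (2002), 042302.

\bibitem{blm}
S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration
Inequalities}, Oxford University Press, 2013.

\bibitem{bvqb}
J. Bowles, T. V\'ertesi, M. T. Quintino and N. Brunner, One-way
Einstein--Podolsky--Rosen steering, \emph{Phys. Rev. Lett.}
\textbf{112} (2014), 200402.

\bibitem{brsw}
H. Buhrman, O. Regev, G. Scarpa and R. de Wolf, Near-optimal
and explicit Bell inequality violations, \emph{Theory Comput.}
\textbf{8} (2012), 623--645.

\bibitem{cuff}
P. Cuff, Distributed channel synthesis, \emph{IEEE Trans.
Inform. Theory} \textbf{59} (2013), 7071--7096.

\bibitem{derrida}
B. Derrida, Random-energy model: an exactly solvable model of
disordered systems, \emph{Phys. Rev. B} \textbf{24} (1981),
2613--2626.

\bibitem{jp}
M. Junge and C. Palazuelos, Large violation of Bell
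inequalities with low entanglement, \emph{Comm. Math. Phys.}
\textbf{306} (2011), 695--746.

\bibitem{ko}
M. Kotowski and M. Oszmaniec, Pretty-good simulation of all
quantum measurements by projective measurements,
arXiv:2501.09339.

\bibitem{lm}
C. Lancien and K. McShane, Moment-based PPT criteria for random
bipartite states, arXiv:2607.11369.

\bibitem{mp}
J. A. Mingo and M. Popa, Freeness and the partial transposes of
Wishart random matrices, \emph{Canad. J. Math.} \textbf{71}
(2019), 659--681.

\bibitem{mghg}
T. Moroder, O. Gittsovich, M. Huber and O. G\"uhne, Steering
bound entangled states: a counterexample to the stronger Peres
conjecture, \emph{Phys. Rev. Lett.} \textbf{113} (2014), 050404.

\bibitem{peres}
A. Peres, All the Bell inequalities, \emph{Found. Phys.}
\textbf{29} (1999), 589--614.

\bibitem{pisier86}
G. Pisier, Probabilistic methods in the geometry of Banach
spaces, in \emph{Probability and Analysis}, Lecture Notes in
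Math. \textbf{1206}, Springer, 1986, 167--241.

\bibitem{pisier14}
G. Pisier, Random matrices and subexponential operator spaces,
\emph{Israel J. Math.} \textbf{203} (2014), 223--273.

\bibitem{pusey}
M. F. Pusey, Negativity and steering: a stronger Peres
conjecture, \emph{Phys. Rev. A} \textbf{88} (2013), 032313.

\bibitem{vershynin}
R. Vershynin, \emph{High-Dimensional Probability}, Cambridge
University Press, 2018.

\bibitem{vb}
T. V\'ertesi and N. Brunner, Disproving the Peres conjecture by
showing Bell nonlocality from bound entanglement, \emph{Nature
Commun.} \textbf{5} (2014), 5297.

\bibitem{werner}
R. F. Werner, Quantum states with Einstein--Podolsky--Rosen
correlations admitting a hidden-variable model, \emph{Phys.
Rev. A} \textbf{40} (1989), 4277--4281.

\bibitem{wjd}
H. M. Wiseman, S. J. Jones and A. C. Doherty, Steering,
entanglement, nonlocality, and the Einstein--Podolsky--Rosen
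paradox, \emph{Phys. Rev. Lett.} \textbf{98} (2007), 140402.

\bibitem{wyner}
A. D. Wyner, The common information of two dependent random
variables, \emph{IEEE Trans. Inform. Theory} \textbf{21}
(1975), 163--179.

\bibitem{zhsl}
K. \.Zyczkowski, P. Horodecki, A. Sanpera and M. Lewenstein,
Volume of the set of separable states, \emph{Phys. Rev. A}
\textbf{58} (1998), 883--892.

\bibitem{zs}
K. \.Zyczkowski and H.-J. Sommers, Induced measures in the
space of mixed quantum states, \emph{J. Phys. A} \textbf{34}
(2001), 7111--7125.

\end{thebibliography}

\end{document}
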